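\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lip}{\mathrm{Lip}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{result}{Result}[section]

\title{Large deviations for multiclass queueing networks\\ with Weibullian tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Markovian networks in which each queue receives batches with heavy Weibullian tails and the policy is constant on polyhedral regions. Examples are static priorities with arbitrary feedback and Max-Weight. Such networks need not have a reflection map, and their fluid limits need not be unique. Under a draining condition on the ergodic faces, we prove a sample-path large deviation principle with a good rate function. It is the cost of the jumps along a fluid model that we construct from finitely many induced vectors. When this model is stable, the stationary distribution also satisfies a large deviation principle. For two queues served shortest first, we compute the overflow rate and show that attaining it takes infinitely many big jumps.
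\end{abstract}

\section{Introduction}

Much of what is known about heavy tails in queueing networks rests on monotonicity, or on a continuous map from the input to the queue lengths. Monotone separable and generalised Jackson networks are treated in \cite{BF04} and \cite{BFL05}. For regularly varying input, \cite{CBRZ19} showed how several big jumps combine in a single-class fluid network, and \cite{ST21} characterised robust delay stability under Max-Weight by a fluid model with jumps. For Weibullian input, the sample-path results of \cite{BBRZ20} were applied to the multiple-server queue in \cite{BBRZ19} and to single-class fluid networks in \cite{BRZ22}. The latter paper, which is our starting point, proves that the reflection map is Lipschitz in the product $J_1$ topology. It deduces large deviation bounds on a finite horizon, and conjectures that finitely many big jumps suffice for an overflow.

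This approach is not available for general multiclass networks. The queue lengths can depend discontinuously on the input, and the fluid equations can have many solutions, only some of which the network is able to follow. Deciding which ones is an old difficulty in the theory of random walks in the orthant; see \cite{M93}, \cite{FMM95} and \cite{PS02}. For light tails, \cite{DE95} and \cite{IR05} established a large deviation principle (LDP) for a general class of networks under a communication condition. We know of no counterpart for heavy tails. The light-tailed theory works at speed $n$, and so cannot tell a path of probability $e^{-o(n^\alpha)}$, $\alpha<1$, from one whose probability is negligible at speed $n^\alpha$.

The aim of this paper is to supply such a counterpart. We attach to each face of the state space a compact convex set of velocities, by a deterministic recursion that starts from the induced vectors of \cite{M93}. We show that the network can follow a path at speed $n^\alpha$ exactly when the path moves with these velocities apart from upward jumps of finite total cost (Theorem~\ref{thm:path}). We then obtain the LDP in steady state and the decay rate of every linear combination of the queue lengths (Theorem~\ref{thm:stat}). We need neither monotonicity nor uniqueness of fluid limits, and we assume nothing about null recurrent or transient faces. An example shows that the finite-jump conjecture does not extend from single-class networks to this setting (Theorem~\ref{thm:sqf}). Infinitely many big jumps also occur in \cite{BPZ19}, where they are forced by a constraint imposed at all times. Here the event concerns one queue at one time.

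There are three restrictions. The network is Markovian, which excludes general service times and multiclass FIFO. The lower bound requires batch input at every queue, although its intensity may be arbitrarily small. It also requires that ergodic faces can be drained on the fluid time scale (Assumption~\ref{as:drain}). The upper bound needs neither of the last two conditions.

In place of a contraction principle, we prove that every velocity outside our sets is ruled out by a Lipschitz test function (Proposition~\ref{prop:test}). This is a converse Lyapunov theorem in the spirit of \cite{DW94}. Its proof borrows the duality between test functions and closed measures from Aubry--Mather theory (\cite{Ma96}), and the shifted partitions of \cite{HM85}, which we apply to the logarithm of the distance to a face.

The paper is organised as follows. Section~\ref{sec:model} introduces the network, its fluid model and the two key propositions. Sections~\ref{sec:path}, \ref{sec:over} and \ref{sec:ex} contain the sample-path LDP, the overflow asymptotics and the two-node example. The technical proofs are in Section~\ref{sec:proofs}, and an appendix collects standard tools.

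\section{Model description and preliminary results}\label{sec:model}

\subsection{The model}

The queue length process $X$ is a continuous-time Markov chain on $\Z_+^d$, with one coordinate for each class. Throughout, $|\cdot|$ is the $\ell_1$-norm and $e_i$ is the $i$-th unit vector. Batches arrive at queue $i$ at rate $\lambda_i>0$. Their sizes are independent copies of a positive integer random variable $J_i$, and $\gamma_i\triangleq\lambda_i\E J_i$.

\begin{assumption}\label{as:tail}
There are $\alpha\in(0,1)$ and $c_1,\dots,c_d\in(0,\infty)$ such that $-\log\P(J_i\ge x)\sim c_ix^\alpha$ as $x\to\infty$.
\end{assumption}

All other transitions are called internal. They take $x$ to $x+u$ at rate $q_u(x)$, where $u$ ranges over a finite subset of $\Z^d$, and $q_u(x)=0$ if $x+u\notin\Z_+^d$. We fix an integer $M$ and a finite family $\mathcal F$ of linear forms with integer coefficients, which contains the coordinates $x_1,\dots,x_d$. We require that the rates $q_u(x)$ depend only on the truncated values $(-M)\vee(\ell(x)\wedge M)$, $\ell\in\mathcal F$. This includes preemptive static priorities with any Markovian routing, multiple-server stations, threshold rules, and Max-Weight and back-pressure with rational weights.

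The generator and the drift are
\[
G\varphi(x)=\sum_uq_u(x)\big(\varphi(x+u)-\varphi(x)\big)+\sum_i\lambda_i\E\big(\varphi(x+J_ie_i)-\varphi(x)\big),
\qquad m(x)=\sum_uq_u(x)u+\gamma .
\]
Let $B$ be an upper bound for $\sum_uq_u(x)|u|+|\gamma|$. We choose the time unit so that the total transition rate is at most one. Then $G=P-\mathrm{Id}$ for a Markov kernel $P$. The \emph{cost} of a jump $w\in\R_+^d$ is $c(w)\triangleq\sum_ic_iw_i^\alpha$.

\subsection{Cells and local networks}

A \emph{cell} is a class of points of $\R_+^d$ at which all forms in $\mathcal F$ have the same signs in $\{-,0,+\}$. If $\mathcal F$ consists of the coordinates, the cells are the faces of the orthant. For a cell $C$, let $\ell_C$ be the vector of forms that vanish on $C$, fix an integer point $z_C\in C$, and put
\[
H_C\triangleq\ker\ell_C,\qquad
\Gamma_C\triangleq\{y\in\R^d: y_i\ge0\text{ whenever }x_i\text{ vanishes on }C\},\qquad
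S_C\triangleq\Gamma_C\cap\Z^d .
\]
The \emph{local network} at $C$ is the chain on $S_C$ with the same batches and with internal rates $\lim_{k\to\infty}q_u(x+kz_C)$. We denote it again by $X$, and write $G_C$ and $m_C$ for its generator and drift. The local network at $\{0\}$ is the original one. The local rates depend only on $\ell_Cx$, so $\ell_CX$ is a Markov chain on $Y_C\triangleq\ell_C(S_C)$, called the \emph{induced chain}. We identify functions on $Y_C$ with functions of $\ell_Cx$.

For $y\in\Gamma_C$, let $C[y]$ be the cell containing $z_C+\epsilon y$ for small $\epsilon>0$. If $y\in H_C$, then $C[y]=C$. Otherwise fewer forms vanish on $C[y]$ than on $C$. All our inductions are on this number of forms, and they use the following immediate fact.
\begin{itemize}
\item[(L)] Each $y\in\Gamma_C$ is the centre of a ball $U$ such that, for large $n$, the local networks at $C$ and at $C'=C[y]$ have the same states and rates in $nU$. Moreover, $C[y']=C'[y']$ for $y'\in U\cap\Gamma_C$.
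\end{itemize}

The cell $C$ is \emph{ergodic} if its induced chain has an invariant probability measure $\pi_C$. We then call $\int m_C\,d\pi_C$ an \emph{induced vector} of $C$. It lies in $H_C$ by stationarity.

\begin{assumption}\label{as:drain}
For every ergodic cell $C$ there are $o\in Y_C$ and $A<\infty$ such that the induced chain, started at any $y\in Y_C$, reaches $o$ by time $A(1+|y|)$ with probability at least $\exp\{-A(1+|y|)^\alpha\}$.
\end{assumption}

Under this assumption $\pi_C$ is unique and $\pi_C(o)>0$. By Markov's inequality, the assumption holds whenever the mean time to reach $o$ is $O(1+|y|)$. For an irreducible chain, such a linear bound is what Foster's criterion with a Lipschitz function gives, as does the fluid criterion of \cite{RS92} and \cite{D95}. Assumption~\ref{as:drain} is thus satisfied whenever ergodicity of the cell can be shown by one of these methods.

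\subsection{The fluid model with jumps}

We define paths and velocity sets $K_C$ together, by induction.

\begin{definition}\label{def:fluid}
A \emph{jumping fluid path} in $\Gamma_C$ is a c\`adl\`ag function $\xi:[s,t]\to\Gamma_C$, together with an initial value $\xi(s-)\in\Gamma_C$, such that
\begin{equation}\label{eq:decomp}
\xi(u)=\xi(s-)+\int_s^u\dot\xi(r)\,dr+\sum_{s\le r\le u}\Delta\xi(r),\qquad \Delta\xi(r)\in\R_+^d,
\end{equation}
and $\dot\xi(u)\in K_{C[\xi(u)]}$ for almost all $u$. Its cost is $I(\xi)\triangleq\sum_uc(\Delta\xi(u))$. If it has no jumps, it is a \emph{fluid path}.

A vector $v$ is an \emph{excursion velocity} of $C$ if there are fluid paths $\xi_k:[0,1]\to\Gamma_C\setminus H_C$ with
\[
|\ell_C\xi_k(0)|+|\ell_C\xi_k(1)|\to0\qquad\text{and}\qquad \xi_k(1)-\xi_k(0)\to v .
\]
The set $K_C$ is the closed convex hull of the induced vectors and the excursion velocities of $C$.
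\end{definition}

The definition is not circular, because paths that avoid $H_C$ involve only cells on which fewer forms vanish. The set $K_C$ may be empty. It lies in $H_C$, and $|v|\le B$ on it. The class of paths is invariant under translation by $H_C$ and under the scaling $\xi\mapsto h\xi(\cdot/h)$, which multiplies costs by $h^\alpha$. When no cell is mentioned, we mean $C=\{0\}$ and $\Gamma_C=\R_+^d$.

By induction, $K_C$ lies in the convex hull of the values of $m_C$. Hence fluid paths solve the usual fluid model, obtained by convexifying the drift as in \cite{GG12}. The converse is false, as Section~\ref{sec:ex} shows.

\subsection{Topologies and large deviations}

Fix $T>0$ and let $X_n(t)\triangleq X(nt)/n$. We equip the c\`adl\`ag functions from $[0,T]$ to $\R_+^d$ with the metric $\int_0^T|\xi-\zeta|\,dt+|\xi(T)-\zeta(T)|$. A topology weaker than $J_1$ is needed, since the full LDP fails in $J_1$ even for the input (\cite{BBRZ20}). A rate function is \emph{good} if its level sets are compact.

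The upper bound rests on the following proposition, which is proved in Section~\ref{sec:test}.

\begin{proposition}\label{prop:test}
Let $C$ be a cell, and let $\theta\in\R^d$ and $\eta\in\R$ satisfy $\theta\cdot v<\eta$ for all $v\in K_C$. Then there is a Lipschitz function $W$ on $Y_C$ such that $\varphi(x)=\theta\cdot x+W(\ell_Cx)$ satisfies $G_C\varphi\le\eta$ on $S_C$.
\end{proposition}

We call such a $\varphi$ a \emph{test function} for $(C,\theta,\eta)$. Let $x:[0,nT]\to S_C$ be a piecewise constant path, some of whose jumps in $\Z_+^d$ are \emph{marked}. Its \emph{defect} for a Lipschitz function $\varphi$ is
\[
D_\varphi(x)\triangleq\sup_{t\le nT}\Big|\varphi(x(t))-\varphi(x(0))-\int_0^tG_C\varphi(x(u))\,du-\sum_{\text{marked }u\le t}\Delta\varphi(x(u))\Big| .
\]

\begin{lemma}\label{lem:compact}
Let $x_n:[0,nT]\to S_C$ be such paths, where $n\to\infty$ along some sequence. Suppose that $x_n(0)=O(n)$, that the marked jumps have total cost at most $(s+o(1))n^\alpha$, and that the defects for the coordinates are $o(n)$.
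\begin{itemize}
\item[i)] Along a subsequence, $x_n(n\cdot)/n$ converges boundedly, at $T$ and outside the jump times of the limit, to a path $\xi$ of the form \eqref{eq:decomp}. It has $\xi(0-)=\lim x_n(0)/n$ and cost at most $s$. If there are no marks, the convergence is uniform.
\item[ii)] Suppose that, for every cell $C'=C[\xi(u)]$ and all rational $\theta,\eta$ with $\theta\cdot v<\eta$ on $K_{C'}$, some test function for $(C',\theta,\eta)$ has defect $o(n)$. Then $\xi$ is a jumping fluid path.
\end{itemize}
\end{lemma}

On the paths of the network itself, we mark the batches larger than $n^{(1-\alpha)/2}$. Put $\kappa\triangleq4^{-\alpha}\min_ic_i$.

\begin{lemma}\label{lem:tail}
The following hold in every local network, uniformly in the initial state.
\begin{itemize}
\item[i)] For Lipschitz $\varphi$ and $\epsilon>0$, $n^{-\alpha}\log\P(D_\varphi(X)>\epsilon n)\to-\infty$.
\item[ii)] The marked cost on $[0,nT]$ is at least $sn^\alpha$ with probability at most $e^{-(s-o(1))n^\alpha}$.
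\item[iii)] If $t\le r/(2B)$, then $\P\big(\sup_{u\le nt}|X(u)-X(0)|>rn\big)\le e^{-(\kappa r^\alpha-o(1))n^\alpha}$.
\end{itemize}
\end{lemma}

These lemmas are proved in Section~\ref{sec:compact} and in the appendix, respectively. For the lower bound we use a notion that tolerates small errors in the initial state.

\begin{definition}\label{def:attain}
In the local network at $C$, write $z\xrightarrow{t,a}z'$ if for every $\epsilon>0$ there is $\delta>0$ such that, for all large real $n$ and all $x\in S_C$ with $|x-nz|\le\delta n$,
\[
\P_x\big(|X(u)-nz'|\le\epsilon n\text{ for some }u\text{ with }|u-nt|\le\epsilon n\big)\ge e^{-(a+\epsilon)n^\alpha}.
\]
A path $\xi$ on $[s,t]$ is \emph{attainable} if $\xi(s-)\xrightarrow{t-s,\,I(\xi)}\xi(t)$.
\end{definition}

\begin{proposition}\label{prop:attain}
Under Assumptions~\ref{as:tail} and~\ref{as:drain}, every jumping fluid path of finite cost in $\Gamma_C$ is attainable.
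\end{proposition}

The proof is in Section~\ref{sec:attain}. Although the definition refers only to endpoints, it controls whole paths. Call a jumping fluid path \emph{$r$-short} if its duration is at most $r/(4B)$ and its cost is at most $\kappa r^\alpha/2$. Such a path stays within $r/2$ of its initial value. Every path of finite cost is a finite concatenation of $r$-short paths and single jumps. Lemma~\ref{lem:tail}\,iii) gives the following confinement property.
\begin{itemize}
\item[(C)] For an attainable $r$-short path, the bound in Definition~\ref{def:attain} remains true if we also require that $X$ stays within $rn$ of $X(0)$ up to time $u$.
\end{itemize}

\section{Large deviations for the queue length process}\label{sec:path}

Let the initial states be deterministic, with $X_n(0)\to z_0$. Put $I_{z_0}(\xi)=I(\xi)$ if $\xi$ is a jumping fluid path on $[0,T]$ with $\xi(0-)=z_0$, and $I_{z_0}(\xi)=\infty$ otherwise.

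\begin{theorem}\label{thm:path}
Under Assumptions~\ref{as:tail} and~\ref{as:drain}, $I_{z_0}$ is a good rate function, and:
\begin{itemize}
\item[i)] for every closed set $F$, $\ \limsup_nn^{-\alpha}\log\P(X_n\in F)\le-\inf_FI_{z_0}$;
\item[ii)] for every open set $O$, $\ \liminf_nn^{-\alpha}\log\P(X_n\in O)\ge-\inf_OI_{z_0}$.
\end{itemize}
\end{theorem}

The proof of i) does not use Assumption~\ref{as:drain}. It uses only the upper tail bound in Assumption~\ref{as:tail}, and it allows $\lambda_i=0$. It is based on the next lemma, in which the initial state may be random.

\begin{lemma}\label{lem:select}
Let $A_n$ be events on which $|X(0)|\le Rn$, with $\P(A_n)\ge e^{-(s+o(1))n^\alpha}$ along a sequence. Along a subsequence there are realisations $x_n$ in $A_n$ that converge, as in Lemma~\ref{lem:compact}, to a jumping fluid path $\xi$ with $I(\xi)\le s$. They can be chosen with marked cost at most $(s+o(1))n^\alpha$, and with defect $o(n)$ for any prescribed Lipschitz function.
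\end{lemma}

\begin{proof}
List the prescribed function, the coordinates, and one test function for each admissible triple with rational $\theta,\eta$, as $\varphi_1,\varphi_2,\dots$. Fix $k$, and consider the event that the marked cost exceeds $(s+1/k)n^\alpha$ or that $D_{\varphi_j}>n/k$ for some $j\le k$. By Lemma~\ref{lem:tail}, its probability is less than $\P(A_n)$ for large $n$. Choose realisations in $A_n$ outside this event, let $k\to\infty$, and apply Lemma~\ref{lem:compact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
If the limit superior in i) equals $-s>-\infty$, Lemma~\ref{lem:select} gives $\xi\in F$ with $I_{z_0}(\xi)\le s$. This proves i).

For ii), let $\xi\in O$ have finite cost, and fix $r>0$ and $0<h<r/(4B)$. Split $\xi$ on $[0,T-h]$ into $r$-short paths and single jumps, and append the jump $\Delta\xi(T)$. Follow these pieces in turn, using Proposition~\ref{prop:attain}, property (C) and the strong Markov property. A single jump is realised within one unit of time, as in rule (R4) of Section~\ref{sec:attain}. The tolerances are chosen backwards from the last piece, and so small that we finish before time $nT$. In the remaining time, at most $2hn$, the chain moves at most $rn$ with probability tending to one. For any $\epsilon>0$, the resulting event has probability at least $e^{-(I(\xi)+\epsilon)n^\alpha}$ for large $n$. On it $X_n\in O$, provided that $r$, $h$ and the tolerances are small.

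Finally, let $I_{z_0}(\xi_k)\le s$. By ii), there are $n_k\uparrow\infty$ such that $X_{n_k}$ is within $1/k$ of $\xi_k$ with probability at least $\exp\{-(s+1/k)n_k^\alpha\}$. By Lemma~\ref{lem:select}, a subsequence of $(\xi_k)$ converges to some $\xi$ with $I_{z_0}(\xi)\le s$. Hence the level sets are compact.
\end{proof}

\section{Asymptotics for overflow probabilities}\label{sec:over}

Assumptions~\ref{as:tail} and~\ref{as:drain} are in force in this section. Fix $b\in\R_+^d\setminus\{0\}$ and $y>0$. A small extra jump at time $T$ turns $b\cdot\xi(T)\ge y$ into a strict inequality, at a small cost. So Theorem~\ref{thm:path} gives
\[
\lim_{n\to\infty}n^{-\alpha}\log\P(b\cdot X_n(T)\ge y)=-\min\{I_{z_0}(\xi):b\cdot\xi(T)\ge y\}.
\]

We turn to the steady state. The fluid model is \emph{stable} if there is $T_0$ such that every fluid path of duration at least $T_0|\xi(0)|$ visits $0$ by time $T_0|\xi(0)|$. Stability of the usual fluid model is sufficient. In a stable model, the cell $\{0\}$ has no excursion velocities. Also, fluid paths never leave $0$, as one sees by restarting a path just after a supposed departure.

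\begin{lemma}\label{lem:foster}
If the fluid model is stable, there is a Lipschitz function $W\ge1$ on $\Z_+^d$ with $GW\le-1$ outside a finite set. Moreover, $X$ has a unique stationary distribution $\pi$, and $\limsup_nn^{-\alpha}\log\pi(|x|\ge n)<0$.
\end{lemma}

The lemma is proved in Section~\ref{sec:foster}. Define
\[
V(z)\triangleq\inf\{I(\xi):T>0,\ \xi\text{ is a jumping fluid path on }[0,T],\ \xi(0-)=0,\ \xi(T)=z\}.
\]
By scaling, $V(hz)=h^\alpha V(z)$.

\begin{theorem}\label{thm:stat}
\begin{itemize}
\item[i)] If the fluid model is stable, the laws of $x/n$ under $\pi$ satisfy the LDP with speed $n^\alpha$ and good rate function $V$. The infimum defining $V$ is attained, and
\[
\lim_{n\to\infty}n^{-\alpha}\log\pi(b\cdot x\ge ny)=-y^\alpha\min\{V(z):b\cdot z\ge1\}\in(-\infty,0).
\]
\item[ii)] If some fluid path leaves $0$, then any stationary distribution $\pi$ satisfies $\log\pi(|x|\ge n)=o(n^\alpha)$.
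\end{itemize}
\end{theorem}

\begin{proof}
If $\pi(x_0)>0$, then $\pi(nO)\ge\pi(x_0)\P_{x_0}(X_n(T)\in O)$. Hence Theorem~\ref{thm:path}\,ii), with $z_0=0$, gives the lower bound in i). It also gives ii), once we scale the fluid path so that it leaves the unit ball.

For the upper bound, suppose that $\pi(nF_n)\ge e^{-(s+o(1))n^\alpha}$ along a sequence. We claim that a path from $0$ of cost at most $s$ ends at a subsequential limit of points $z_n\in F_n$. By Lemma~\ref{lem:foster}, choose $R$ with $\pi(|x|>Rn)\le e^{-(s+1)n^\alpha}$ for large $n$. Put
\[
T=\lip(W)\big(R+(s/\textstyle\min_ic_i)^{1/\alpha}\big)+1 .
\]
Apply Lemma~\ref{lem:select} to the stationary chain, the function $W$, and the events $\{|X(0)|\le Rn,\ X_n(T)\in F_n\}$. The marked jumps of $x_n$ have total size at most $((s/\min_ic_i)^{1/\alpha}+o(1))n$. Therefore, until $x_n$ enters the finite set of Lemma~\ref{lem:foster},
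\[
1\le W(x_n(t))\le(T-1)n-t+o(n).
\]
So it enters that set at a time $nu_n$, and we may assume that $u_n\to u<T$. Marked jumps are upward, so $|x_n(t)|\le B(nu_n-t)+o(n)$ for $t\le nu_n$. Thus $\xi(u-)=0$, and the restriction of $\xi$ to $[u,T]$ proves the claim.

Taking $F_n=F$ closed gives the upper bound. Taking shrinking balls and using the lower bound, as in the proof of Theorem~\ref{thm:path}, shows that the level sets of $V$ are compact and that the infimum is attained. In particular $0<V(z)\le c(z)$ for $z\ne0$. By homogeneity, $V$ has the same infimum over $\{b\cdot z\ge y\}$ and $\{b\cdot z>y\}$, which gives the limit.
\end{proof}

\section{A two-node example}\label{sec:ex}

Consider one server and two queues. The server works on the shorter nonempty queue, and on queue 1 in case of a tie. Service times at queue $i$ are exponential with rate $r_i$. A workload version of this discipline, with light tails, is analysed in \cite{GS14}. Put $\rho_i=\gamma_i/r_i$, and assume that $\rho=\rho_1+\rho_2<1$. We take $\mathcal F=\{x_1,x_2,x_2-x_1\}$.

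We first compute the velocity sets. The velocity is $(\gamma_1-r_1,\gamma_2)$ in the sector $0<x_1<x_2$, and $(\gamma_1,\gamma_2-r_2)$ in the other sector. On the half-axis $x_1=0<x_2$, the induced chain is a batch queue that is busy with probability $\rho_1$. There is no excursion velocity, since $x_1$ decreases at a fixed rate off the axis. Hence the only velocity is $(0,-r_2(1-\rho))$. The other half-axis is symmetric.

On the diagonal, the induced chain $x_2-x_1$ is transient. Indeed, it can jump to the positive half-line from anywhere, and there it is a random walk with positive drift. There is again no excursion velocity, so $K_C=\emptyset$. Fluid paths can leave the diagonal on either side. They cannot slide along it, although the usual fluid model allows this.

Off the origin, the workload $x_1/r_1+x_2/r_2$ decreases at rate $1-\rho$, so the fluid model is stable. The induced chains at the half-axes and at the origin empty in linear mean time, so Assumption~\ref{as:drain} holds. Put
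\[
g\triangleq\frac{\gamma_2}{r_1-\gamma_1},\qquad a\triangleq\frac{c_1}{(1+g)^\alpha-1}.
\]

\begin{theorem}\label{thm:sqf}
If $c_2>a(1+g)^\alpha$, then $\lim_nn^{-\alpha}\log\pi(x_2\ge n)=-a$. For every $k$ there is $\epsilon_k>0$ such that every jumping fluid path from $0$ to $\{z_2\ge1\}$ with at most $k$ jumps costs at least $a+\epsilon_k$.
\end{theorem}

\begin{proof}
From $(0,s)$, a jump of size $s$ at queue 1 leads to $(s,s)$. A fluid path then leads to $(0,(1+g)s)$ in time $s/(r_1-\gamma_1)$. Concatenate these steps for $s=(1+g)^{-j}$, $j=\dots,2,1$. This gives a path from $0$ to $(0,1)$ of finite duration and of cost $c_1\sum_{j\ge1}(1+g)^{-\alpha j}=a$.

For the converse, put $\Psi(z)=z_2+g\min(z_1,z_2)$. This function does not increase along any of the velocities above. A jump of size $w$ at queue 1 raises $\Psi$ by $gw'$, where $w'\le\min(w,\Psi)$. By concavity, it raises $a\Psi^\alpha$ by at most $a((1+g)^\alpha-1)(w')^\alpha\le c_1w^\alpha$. A jump of size $w$ at queue 2 raises $a\Psi^\alpha$ by at most $a(1+g)^\alpha w^\alpha\le c_2w^\alpha$. So the \emph{waste} $c(w)-a\Psi(z+w)^\alpha+a\Psi(z)^\alpha$ of a jump from $z$ to $z+w$ is nonnegative. Apply the chain rule to the Lipschitz function $(\epsilon+\Psi)^\alpha$ and let $\epsilon\downarrow0$. For every path from $0$ with $\xi_2(T)\ge1$, this shows that $I(\xi)$ is at least $a$ plus the total waste. The limit now follows from Theorem~\ref{thm:stat}.

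Since $\Psi(z+w)\le(1+g)(\Psi(z)+w_2)$ and $c_2>a(1+g)^\alpha$, there are $A\ge1$ and $\sigma>0$ such that a jump with $|w|\ge A\Psi(z)$ wastes at least $\sigma|w|^\alpha$. Call such a jump large, and put $A'=(1+g)(1+A)$. After a large jump, $\Psi\le A'|w|$. Any other jump multiplies $\Psi$ by at most $A'$. If there are at most $k$ jumps, then the first one is large, and the last large one has $|w|\ge(A')^{-k}$. So we may take $\epsilon_k=\sigma(A')^{-\alpha k}$.
\end{proof}

The mechanism is easy to describe. A batch at queue 1 takes the server away from queue 2 only if it is smaller than the backlog there. So queue 2 is built up by a geometric sequence of batches at the other queue. No optimisation over a bounded number of jumps gives the correct rate.

\section{Complementary proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:compact}}\label{sec:compact}

For i), note that up to a uniform error $o(1)$, the scaled path is the sum of its initial value, a $B$-Lipschitz function, and its marked jumps. The Lipschitz parts converge along a subsequence. In each coordinate, order the marked jumps by decreasing size, and pass to a subsequence along which all scaled sizes and times converge. The $k$-th size is $O(k^{-1/\alpha})$. So the jumps after the $k$-th have total size $O(k^{1-1/\alpha})$, uniformly in $n$. Hence the marked parts converge to a pure jump function. Its cost is at most $s$, by Fatou's lemma and the subadditivity of $c$.

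For ii), write $C'=C[\xi(u)]$. For almost every $u$, the path $\xi$ is differentiable at $u$, its jumps in $[u,u+h]$ have total size $o(h)$, and $\ell_{C'}\dot\xi(u)=0$. The last property holds because $\ell_{C'}\xi$ vanishes at all times spent in $C'$, and only countably many of these times are isolated.

Fix such a $u$, and a test function $\varphi$ for $(C',\theta,\eta)$ with defect $o(n)$. Let $h$ be small and let $u+h$ be a continuity point. By (L), for large $n$ we have $G_C\varphi=G_{C'}\varphi\le\eta$ along $x_n$ on $[nu,n(u+h)]$. Divide the definition of the defect by $n$ and let $n\to\infty$. This gives
\[
\theta\cdot(\xi(u+h)-\xi(u))\le\eta h+\lip(W)\,|\ell_{C'}\xi(u+h)|+o(h)=\eta h+o(h).
\]
Thus $\theta\cdot\dot\xi(u)\le\eta$ for all admissible rational pairs. Since $K_{C'}$ is compact and convex, $\dot\xi(u)\in K_{C'}$. If $K_{C'}$ is empty, the pair $(0,-1)$ shows that there is no such $u$. \qed

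\subsection{Proof of Proposition~\ref{prop:test}}\label{sec:test}

Fix $C$ and drop it from the notation. We assume that the proposition holds for all cells $C[y]\ne C$. For a finitely supported probability measure $\mu$ on $Y$, put
\[
\|\mu G\|\triangleq\sup\Big\{\int GW\,d\mu:\lip(W)\le1\Big\}.
\]
This is the Kantorovich distance between $\mu P$ and $\mu$.

\begin{lemma}\label{lem:dual}
Let $f$ be a bounded function on $Y$, and let $k>0$. Either there is a $k$-Lipschitz $W$ with $f+GW\le0$, or there is a finitely supported probability measure $\mu$ with $\int f\,d\mu\ge k\|\mu G\|$.
\end{lemma}

\begin{proof}
The $k$-Lipschitz functions that vanish at $0$ form a convex set, which is compact under pointwise convergence. On it, $W\mapsto GW(y)$ is affine and continuous. So if the first alternative fails, it already fails on a finite set of points $y$. By separation in finite dimensions, there is a probability measure $\mu$ on this set with $\int(f+GW)\,d\mu>0$ for all such $W$. Now take the infimum over $W$.
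\end{proof}

The main step is to show that any mass of an almost invariant measure that escapes to infinity is accounted for by excursion velocities.

\begin{lemma}\label{lem:escape}
Suppose that $\theta\cdot v<\eta$ for every excursion velocity $v$, and put $f=\theta\cdot m-\eta$. Let $\mu_k$ be finitely supported probability measures on $Y$ with $\|\mu_kG\|\to0$, converging pointwise to a subprobability measure $\mu$. Then $\limsup_k\int f\,d\mu_k\le\int f\,d\mu$.
\end{lemma}

\begin{proof}
Suppose instead that $\int f\,d\mu_k-\int f\,d\mu\ge3\sigma>0$ along a subsequence. Let $R_k\to\infty$ so slowly that $\sum_{|y|\le R_k^2}|\mu_k(y)-\mu(y)|\to0$. Then
\begin{equation}\label{eq:outer}
\int_{|y|\ge a}f\,d\mu_k\ge3\sigma-o(1)\qquad\text{uniformly in }a\in[R_k,R_k^2].
\end{equation}
Fix $L\ge1$. Until the last paragraph of the proof, limits are taken as $k\to\infty$ with $L$ fixed.

\emph{Step 1: a stationary sequence.} By Result~\ref{res:kr}, $\mu_kP$ and $\mu_k$ can be coupled at mean distance $\|\mu_kG\|$. Fix a homomorphism $\iota:\ell(\Z^d)\to\Z^d$ that is a right inverse of $\ell$. Start from $x_0\in S$ with $\ell x_0\sim\mu_k$. From $x_t$, take one step of $P$ to a point $x_t'$. Given $\ell x_t'$, draw $y$ from the coupling, and put
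\[
w_t=\iota(y-\ell x_t'),\qquad x_{t+1}=x_t'+w_t .
\]
Then $x_{t+1}\in S$, the sequence $\ell x_t$ is stationary with law $\mu_k$, and $\E|w_t|\to0$. The steps $x_t'-x_t$ have uniformly bounded second moments. Write $\rho_t=|\ell x_t|$.

\emph{Step 2: cutting into pieces.} Let $U$ be an independent uniform variable on $[0,1]$, and put $a_j=R_ke^{(j+U)L}$ for $j\ge0$. Split the times $t\in\{0,\dots,N-1\}$ with $\rho_t\ge a_0$ into maximal runs on which $\rho_t$ stays in one band $[a_j,a_{j+1})$. Split each run into consecutive \emph{pieces} of $n_j=\lceil La_{j+1}\rceil$ times, the last of which may be shorter. For a piece $p=\{s,\dots,e\}$, put $\omega(p)=\rho_s+\rho_e$. We claim that, if $N=N_k$ is large enough,
\begin{equation}\label{eq:ends}
\E\sum_p\omega(p)\le N\big(A/L+o(1)\big),
\end{equation}
where $A>0$ does not depend on $k$ or $L$.

The two ends of the time interval contribute at most $2\E\rho_0$, which is $o(N)$ for large $N_k$. A cut inside a run contributes at most $2a_{j+1}$ and comes after $n_j$ times, so these cuts contribute at most $2N/L$ in total. A change of band between $t$ and $t+1$ contributes at most $\rho_t+\rho_{t+1}$. Given the sequence, it has probability at most $|\log(\rho_{t+1}/\rho_t)|/L$, and it requires $\max(\rho_t,\rho_{t+1})\ge R_k$. Put $\Delta=|\rho_{t+1}-\rho_t|$. If the two values are within a factor two of each other, the conditional expected contribution is at most $3\Delta/L$. Otherwise it is at most $3\Delta\mathbf 1\{\Delta>R_k/2\}$. By Step 1, $\E\Delta$ is bounded and $\E[\Delta;\Delta>R_k/2]\to0$. This proves \eqref{eq:ends}.

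\emph{Step 3: the defects.} List the coordinates, and one test function for each admissible rational triple $(C',\theta',\eta')$ with $C'=C[y]\ne C$, as $\varphi_1,\varphi_2,\dots$. Put
\[
D(p)=\sum_i2^{-i}\,\frac{D_{\varphi_i}(p)}{1\vee\lip(\varphi_i)},
\]
where the defects are those of the path $t\mapsto x_{\lfloor t\rfloor}$ on $[s,e]$, with no marks. For a $1$-Lipschitz $\varphi$,
\[
D_\varphi(p)\le\max_{u\le n_j}\Big|\sum_{t=s}^{s+u-1}\big(\varphi(x_t')-P\varphi(x_t)\big)\Big|+\sum_{t\in p}|w_t|+B .
\]
Whether a piece starts at $s$, and in which band, is determined by $U$ and $x_0,\dots,x_s$. Given these, Doob's inequality bounds the mean of the maximum by $O(\sqrt{n_j})$. This is $o(1)\rho_s$ uniformly in $j$, because $n_j\le Le^La_j+1$ and $\rho_s\ge a_j\ge R_k$. By \eqref{eq:ends}, $\E\sum_pD(p)\le\epsilon_k^2N$ for some positive $\epsilon_k\to0$.

\emph{Step 4: selecting one piece.} Put $\Lambda=\sigma L/A$. By \eqref{eq:outer}, \eqref{eq:ends} and Step 3,
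\[
\E\sum_p\Big(\sum_{t\in p}f(\ell x_t)-\Lambda\omega(p)-D(p)/\epsilon_k\Big)\ge N(2\sigma-o(1))>0 .
\]
So for each large $k$, some realisation contains a piece with
\begin{equation}\label{eq:good}
\sum_{t\in p}f(\ell x_t)>\Lambda\omega(p)+D(p)/\epsilon_k .
\end{equation}
Let $n=e-s$, and let $j$ be the band of this piece. Since $f$ is bounded, \eqref{eq:good} gives $\omega(p)=O(n+1)$ and $D(p)=o(n+1)$. In particular $n\to\infty$. Moreover $n\le Le^La_j$, so $\rho_t\ge n/(Le^L)$ throughout the piece.

Translate the piece by a vector of $H\cap\Z^d$ so that $x_s=\iota(\ell x_s)=O(n)$. This does not change the defects. By Lemma~\ref{lem:compact}\,i), a subsequence of the pieces, scaled by $n$, converges uniformly to a path $\xi_L:[0,1]\to\Gamma\setminus H$. This path visits only cells $C[y]\ne C$, so it is a fluid path by Lemma~\ref{lem:compact}\,ii). The left side of \eqref{eq:good} equals $\theta\cdot(x_e-x_s)-\eta n+o(n)$. Hence
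\[
\theta\cdot(\xi_L(1)-\xi_L(0))-\eta\ \ge\ \frac{\sigma L}{A}\big(|\ell\xi_L(0)|+|\ell\xi_L(1)|\big).
\]

Now let $L\to\infty$. The left side is bounded, so $|\ell\xi_L(0)|+|\ell\xi_L(1)|\to0$. A limit point $v$ of $\xi_L(1)-\xi_L(0)$ is then an excursion velocity with $\theta\cdot v\ge\eta$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
Since $K$ is compact, there is $\eta'<\eta$ with $\theta\cdot v<\eta'$ on $K$. Suppose that no test function exists. Lemma~\ref{lem:dual} then gives measures $\mu_k$ with $\int(\theta\cdot m-\eta)\,d\mu_k\ge k\|\mu_kG\|$. Thus $\|\mu_kG\|\to0$ and
\[
\int(\theta\cdot m-\eta')\,d\mu_k\ge\eta-\eta'>0 .
\]
Let $\mu$ be a pointwise subsequential limit. Indicators of points are $1$-Lipschitz, so $\mu_kP(y)-\mu_k(y)\to0$ for each $y$. Fatou's lemma gives $\mu P\le\mu$, and equality follows because the total masses agree. So $\mu$ is zero or a multiple of an invariant probability measure. As induced vectors lie in $K$, we get $\int(\theta\cdot m-\eta')\,d\mu\le0$. This contradicts Lemma~\ref{lem:escape}, applied with $\eta'$.
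\end{proof}

\subsection{Proof of Proposition~\ref{prop:attain}}\label{sec:attain}

Again we fix $C$, drop it from the notation, and assume the result for all cells $C[y]\ne C$. The relation in Definition~\ref{def:attain} obeys four rules.
\begin{itemize}
\item[(R1)] If $z\xrightarrow{t,a}z'$ and $z'\xrightarrow{t',a'}z''$, then $z\xrightarrow{t+t',\,a+a'}z''$.
\item[(R2)] If $z\xrightarrow{t_k,a_k}z_k$, where $t_k\to t$, $z_k\to z'$ and $\limsup a_k\le a$, then $z\xrightarrow{t,a}z'$.
\item[(R3)] If $z\xrightarrow{t,a}z'$, then $hz+v\xrightarrow{ht,\,h^\alpha a}hz'+v$ for all $h>0$ and $v\in H$.
\item[(R4)] $z\xrightarrow{0,\,c(w)}z+w$ for all $w\in\R_+^d$.
\end{itemize}
Rule (R1) is the strong Markov property, (R2) is immediate, and (R3) holds because the local network is invariant under translation by $H\cap\Z^d$. For (R4), require that in one unit of time each queue with $w_i>0$ receives one batch, of size in $[nw_i,n(w_i+\epsilon)]$, and that nothing else happens. By Assumption~\ref{as:tail}, this has probability $e^{-(c(w)+o(1))n^\alpha}$.

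The vector $z_C\in H$ is positive in every coordinate that is unconstrained in $\Gamma$. So each $y\in\Gamma$ satisfies $y+hz_C\in\R_+^d$ for some $h=O(|y|)$. By (R4),
\begin{equation}\label{eq:leave}
z\xrightarrow{0,\,O(|y|^\alpha)}z+y+hz_C\qquad\text{for }z\in H .
\end{equation}

\emph{Step 1: paths away from $H$.} Suppose that the closure of the range of $\xi$, including its initial value, does not meet $H$. Cover it by the balls in (L), centred at its points. By compactness, there is $r>0$ such that every ball of radius $2r$ centred in this set lies in one of them. Split $\xi$ into $r$-short paths and single jumps. Each $r$-short path is a jumping fluid path for some cell $C[y]\ne C$, and is attainable in that local network by induction. By (C) and (L), it is attainable in the local network at $C$. Rules (R1) and (R4) show that $\xi$ is attainable.

\emph{Step 2: excursions.} Suppose that neither $\xi(u)$ nor $\xi(u-)$ lies in $H$ for $s<u<t$. By (R4) and (R1), we may assume that there are no jumps at $s$ and $t$. If $\xi(s)\notin H$, apply Step 1 on $[s,t-\epsilon]$, and then (R2). If $\xi(s)\in H$, first apply \eqref{eq:leave} with $y=\xi(s+\epsilon)-\xi(s)$. Then follow $\xi+hz_C$ until time $t-\epsilon$, by Step 1 and (R3). Letting $\epsilon\downarrow0$ and using (R2), we find that $\xi$ is attainable.

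\emph{Step 3: motion along $H$.} The set $K^*\triangleq\{v\in H:0\xrightarrow{1,0}v\}$ is closed by (R2), and convex by (R1) and (R3). We show that $K\subseteq K^*$.

Let $v$ be an excursion velocity, with paths $\xi_k$. After translation by $H$, we may assume that $\xi_k(0)\to0$. Apply \eqref{eq:leave} with $z=0$ and $y=\xi_k(0)$, and follow the translated path by Step 1. Then (R2) gives $v\in K^*$.

Let $v$ be the induced vector, and let $|x|\le\delta n$. By Assumption~\ref{as:drain}, the induced chain reaches $o$ within time $O(\delta n)$ with probability at least $e^{-O(\delta^\alpha)n^\alpha}$. If $\delta$ is small compared with $\epsilon$, Lemma~\ref{lem:tail}\,iii) shows that at least half of this probability remains when we require $X$ to move at most $\epsilon n/4$ meanwhile. From $o$, the increment of $X$ over time $n$ is $nv+o(n)$ in probability, by the ergodic theorem and the law of large numbers for martingales. Hence $v\in K^*$.

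\emph{Step 4: general paths.} Let $\mathcal T$ be the closed set of times $u$ at which $\xi(u-)$ or $\xi(u)$ lies in $H$. If it is empty, Step 2 applies. Otherwise, order the points $\xi(u-),\xi(u)$ in time, and let $z_-$ and $z_+$ be the first and last of them in $H$. The parts of $\xi$ before $z_-$ and after $z_+$ are attainable by Step 2 and (R4).

Between $z_-$ and $z_+$ there is one excursion from $H$ to $H$ for each gap of $\mathcal T$. We include in it the jumps, if any, by which it leaves and enters $H$. Every other jump goes from $H$ to $H$. Let $\Delta_1,\Delta_2,\ldots\in H$ be the increments of these excursions and jumps, each of which is attainable by Step 2 or (R4). By \eqref{eq:decomp},
\[
z_+-z_-=\int_{\mathcal T}\dot\xi(u)\,du+\sum_j\Delta_j ,
\]
and the series converges absolutely. Almost everywhere on $\mathcal T$ we have $\dot\xi\in K$. So either $\mathcal T$ has Lebesgue measure $|\mathcal T|=0$, or the integral equals $|\mathcal T|v$ for some $v\in K\subseteq K^*$.

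By (R3), each of these increments can be realised from any point of $H$, so their order is irrelevant. Realise the integral first, at no cost, and then $\Delta_1,\dots,\Delta_k$. As $k\to\infty$, the total duration tends to $\max\mathcal T-\min\mathcal T$, and the total cost tends to that of $\xi$ between $z_-$ and $z_+$. Rules (R1) and (R2) complete the proof. \qed

\subsection{Proof of Lemma~\ref{lem:foster}}\label{sec:foster}

Take $C=\{0\}$, for which $\ell_C$ is a bi-Lipschitz bijection from $\Z_+^d$ onto $Y_C$. Apply Lemma~\ref{lem:dual} to $f_k(y)=1-k\mathbf 1\{|y|\le k\}$. If the second alternative held for every $k$, we would get measures with $\|\mu_kG\|\le1/k$ and $\mu_k(|y|\le k)\le1/k$. There are no excursion velocities, so Lemma~\ref{lem:escape} with $\theta=0$ and $\eta=-1$ would give $1\le0$. Hence there is a Lipschitz $W$ with $GW\le-1$ outside a finite set.

Next we show that $W$ grows linearly. Start from $x$ with $|x|=n\to\infty$. Let $\tau$ be the minimum of $nT_0$ and the hitting time of $\{|x'|\le\epsilon n\}$. Fluid paths from the unit sphere are at $0$ at time $T_0$. So Lemma~\ref{lem:select} with $s=0$ gives $\P_x(|X(nT_0)|>\epsilon n)\to0$. Since $X(nT_0)/n$ is bounded in $L^2$, it follows that $\E|X(\tau)|\le\epsilon n+o(n)$. By Dynkin's formula,
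\[
W(x)\ge\E\tau+W(0)-\lip(W)\,\E|X(\tau)|,\qquad B\,\E\tau\ge n-\E|X(\tau)| .
\]
Letting $\epsilon\downarrow0$ gives $\liminf_{|x|\to\infty}W(x)/|x|\ge1/B$. After adding a constant, $W\ge1$.

For the tail bound we use a drift function of the type in \cite{DFMS04}. Put $F=\exp(\vartheta W^\alpha)$ and $h=\vartheta\alpha W^{\alpha-1}$. A transition that changes $W$ by $\Delta$ multiplies $F$ by at most
\[
\exp\{\min(h\Delta,\vartheta|\Delta|^\alpha)\}\le1+h\Delta+h^2\Delta^2e^{\vartheta|\Delta|^\alpha}.
\]
For small $\vartheta>0$, the mean of $\Delta^2e^{\vartheta|\Delta|^\alpha}$ under $P$ is bounded, by Assumption~\ref{as:tail}. Therefore $GF\le(h\,GW+O(h^2))F\le-hF/2$ outside a finite set. By Result~\ref{res:foster}, there is a stationary distribution $\pi$ with $\int hF\,d\pi<\infty$, and Markov's inequality gives the tail bound. The cell $\{0\}$ is now ergodic, so $\pi$ is unique by Assumption~\ref{as:drain}. \qed

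\appendix
\section{Some standard tools}

\begin{result}[Lemma 2.1 of \cite{vdG95}]\label{res:bern}
Let $M$ be a square integrable martingale with $M_0=0$, jumps bounded by $a$, and $\langle M\rangle_t\le v$. Then $\P(\sup_{u\le t}|M_u|\ge x)\le2\exp\{-x^2/(2(v+ax))\}$.
\end{result}

\begin{result}[Theorems 4.1 and 5.10 of \cite{V09}]\label{res:kr}
Let $\mu,\nu$ be probability measures on a subset of $\Z^k$ with finite first moments. The supremum of $\int W\,d\mu-\int W\,d\nu$ over $1$-Lipschitz $W$ equals the minimum of the mean distance over all couplings of $\mu$ and $\nu$.
\end{result}

\begin{result}[Foster's criterion; see Chapters 11 and 14 of \cite{MT09}]\label{res:foster}
Let $P$ be a Markov kernel on a countable set, and let $F,f\ge0$ be finite with $PF$ finite. If $PF-F\le-f\le-1$ outside a finite set, then $P$ has an invariant probability measure $\pi$ with $\int f\,d\pi<\infty$.
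\end{result}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Put $\beta=(1-\alpha)/2$. For i), remove the marked batches from the generator in the definition of $D_\varphi$. This changes $G_C\varphi$ by $o(1)$ uniformly. The expression inside the supremum becomes a martingale with jumps $O(n^\beta)$ and predictable variation $O(n)$. Result~\ref{res:bern} bounds the probability by $2\exp\{-\sigma n^{1-\beta}\}$ for some $\sigma>0$, and $1-\beta>\alpha$.

For ii), let $0<\vartheta<1$. The exponential moment of $\vartheta$ times the marked cost equals
\[
\exp\Big\{nT\sum_i\lambda_i\E\big[e^{\vartheta c_iJ_i^\alpha}-1;\ J_i>n^\beta\big]\Big\},
\]
which tends to one by Assumption~\ref{as:tail}. Apply Markov's inequality and let $\vartheta\uparrow1$.

For iii), note that a marked cost below $\kappa r^\alpha n^\alpha$ forces a total marked size of at most $rn/4$. The drift contributes at most $rn/2$. Now apply ii), and apply i) to the coordinates.
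\end{proof}

\end{document}
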